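\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[margin=26mm]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb F}
\newcommand{\Ce}{\mathrm C}
\newcommand{\No}{\mathrm N}
\newcommand{\Ze}{\mathrm Z}
\newcommand{\Co}{\mathrm O}
\newcommand{\bG}{\mathbf G}
\newcommand{\OC}{\mathbf{OC}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\PO}{\mathrm P\Omega_8^+}

\title[Brauer's Problem 33 for all primes]{Sylow $p$-Subgroups of Finite Groups with a Single Conjugacy Class of Subgroups of Order $p$}
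\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D20, 20D05, 20D06, 20E45}
\keywords{Sylow subgroup, strongly closed subgroup, almost simple group, Brauer's Problem 33}

\begin{document}
\begin{abstract}
We solve Brauer's Problem~33 for every prime. If $p$ is odd and the subgroups of order $p$ of a finite group are all conjugate, then its Sylow $p$-subgroups are homocyclic, apart from one infinite family of $3$-groups and one group of order $5^3$. We also determine the structure of the ambient group, assuming only conjugacy under automorphisms. For every prime, including $2$, the list of $p$-groups is unchanged when Sylow subgroups are replaced by strongly closed subgroups. The proofs depend on the classification of finite simple groups.
\end{abstract}
\maketitle

\section{Introduction}

Problem~33 in Brauer's list of 1963 \cite{Brauer} asks which $2$-groups can be Sylow subgroups of a finite group with just one class of involutions. Li and Zeng \cite{LZe} recently gave the answer. The question makes sense for every prime $p$, and for odd $p$ one may weaken the hypothesis by asking only that the \emph{subgroups} of order $p$ be conjugate.

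Earlier work falls into two strands. The first concerns $p$-groups whose automorphism group is transitive on the elements of order $p$. Shult \cite{Shult} showed that they are homocyclic for odd $p$. The case $p=2$, begun by Higman \cite{Higman}, was completed by Li and Zhu \cite{LZh}. The second strand concerns ambient groups. Gasch\"utz and Yen \cite{GY} studied the $p$-solvable case. K\"ulshammer, Navarro, Sambale and Tiep \cite{KNST} classified the groups in which \emph{all} nontrivial $p$-elements are conjugate, a condition that forces the Sylow subgroups to have exponent $p$. After \cite{LZe}, Guo and Zhu \cite{GZ} described the groups whose involutions are conjugate under automorphisms. They pose the corresponding problem for elements or subgroups of any prime order \cite[Problem~1.1]{GZ}.

We treat all primes, with no restriction on the exponent, under a hypothesis covering both strands. A $p$-subgroup $P$ of $G$ is \emph{strongly closed} if $P^g\cap S\le P$ for all $g\in G$, where $P\le S\in\Syl_p(G)$. Sylow subgroups of normal subgroups are strongly closed, but there are other examples, such as the centre of a Sylow $2$-subgroup of ${}^2B_2(q)$. For $a\ge1$, put
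\[
\mathsf T_a=\langle x,y,t: x^{3^a}=y^{3^a}=t^3=[x,y]=1,\ x^t=y,\ y^t=(xy)^{-1}\rangle .
\]
This group has order $3^{2a+1}$, and $\mathsf T_1$ is extraspecial of exponent $3$.

\begin{mainthm}\label{thm:main}
Let $p$ be a prime and $P$ a nontrivial finite $p$-group. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ is a Sylow $p$-subgroup of a finite group with exactly one class of elements of order $p$;
\item $P$ is a Sylow $p$-subgroup of a finite group $G$ such that $\Aut(G)$ is transitive on the subgroups of order $p$ of $G$;
\item $P$ is strongly closed in a finite group $G$, and the subgroups of order $p$ of $P$ are conjugate in $G$;
\item one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P$ is homocyclic;
\item $p=2$, and $P$ is generalized quaternion, a Suzuki $2$-group, or isomorphic to a Sylow $2$-subgroup of a group in Table~\ref{tab:two};
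\item $p=3$, and $P\cong\mathsf T_a$ for some $a\ge1$;
\item $p=5$, and $P$ is extraspecial of order $5^3$ and exponent $5$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

For $p=2$, the equivalence of (a) and (d) is the theorem of Li and Zeng, which we use, and the equivalence with (b) follows from \cite{GZ}. To our knowledge, the classification for odd $p$ is new, as is condition (c) for every $p$. Our second result answers the problem of Guo and Zhu for odd primes, in the form in which they answered it for $p=2$.

\begin{mainthm}\label{thm:groups}
Let $p$ be an odd prime dividing the order of a finite group $G$, and suppose that $\Aut(G)$ is transitive on the subgroups of order $p$ of $G$. Then one of the following holds:
\begin{enumerate}
\item $G/\Co_{p'}(G)$ has a normal homocyclic Sylow $p$-subgroup;
\item $G/\Co_{p'}(G)$ is almost simple, its socle $L$ has index prime to $p$, and either $L$ has cyclic Sylow $p$-subgroups or $(L,p)$ appears in Table~\ref{tab:odd}.
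\end{enumerate}
Every nontrivial homocyclic $p$-group occurs in \textup{(i)}, and every such $L$ of order divisible by $p$ occurs in \textup{(ii)}.
\end{mainthm}

When the Sylow subgroups have exponent $p$, Table~\ref{tab:odd} overlaps with the classification in \cite{KNST}, where the two extraspecial exceptions already appear.

The proof follows the plan of \cite{LZe}. When the elements of order $p$ of $P$ commute, we extend the normalizer lemma of Li and Zeng to strongly closed subgroups. Together with Hering's theorem, it reduces the problem to known results. When they do not commute, a theorem of Flores and Foote leads to an almost simple group. For odd $p$ we then need an analogue of Yamaki's classification \cite{Yamaki}, which we prove using centralizers in algebraic groups and a count of reflecting hyperplanes.

Section~2 contains the reductions. Sections~3 and~4 deal with the abelian and the almost simple case, and Section~5 assembles the two theorems.

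\section*{AI declaration}
This paper was written by an AI model. It uses no machine computation. Results and tabulated data from the older literature are largely quoted from memory.

\section{Preliminaries}

\subsection{Notation}
Groups are finite unless they are algebraic groups, which we print in bold. The $p$-part of an integer $n$ is $n_p$. For a $p$-group $P$, the subgroup generated by its elements of order $p$ is $\Omega_1(P)$. The sign $\epsilon=\pm1$ in $\SL_n^\epsilon(q)$ and $E_6^\epsilon(q)$ distinguishes the untwisted group from the twisted one. A \emph{Suzuki $2$-group} is a nonabelian $2$-group with more than one involution whose involutions are permuted transitively by a cyclic group of automorphisms.

We write $(G,P)\in\OC_p$ if $P$ is a nontrivial strongly closed $p$-subgroup of $G$ whose subgroups of order $p$ are conjugate in $G$.

\subsection{Auxiliary results}
The first lemma collects standard facts.

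\begin{lemma}\label{lem:closed}
Let $P$ be a strongly closed $p$-subgroup of $G$, and let $D=\bigcup_{g\in G}P^g$.
\begin{enumerate}
\item If $P\le T\in\Syl_p(G)$, then $D\cap T=P\unlhd T$. Subgroups of $\Ze(P)$ that are conjugate in $G$ are conjugate in $\No_G(P)$.
\item If $K\le G$ and $T\in\Syl_p(K)$, then $D\cap T$ is a strongly closed subgroup of $K$.
\item If $N\unlhd G$, then $PN/N$ is strongly closed in $G/N$.
\item If $G$ is $p$-solvable, then $P$ is a Sylow $p$-subgroup of a normal subgroup of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S\in\Syl_p(G)$ satisfy $D\cap S=P$. Then $D\cap S^g=P^g$ for all $g$, which gives (ii) and the first part of (i). Let $A,B\le\Ze(P)$ with $A^g=B$. Both $P$ and $P^g$ lie in $\Ce_G(B)$, so $\langle P,P^{gc}\rangle$ is a $p$-group for some $c\in\Ce_G(B)$. Then $P^{gc}=P$ and $A^{gc}=B$.

For (iii), an element of $D\cap SN$ is $N$-conjugate to an element of $D\cap S=P$, and so lies in $PN$.

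We prove (iv) by induction on $|G|$. By (iii), we may assume that $\Co_{p'}(G)=1$ and $P\ne1$. Then $1\ne P\cap\Ze(S)\le\Ce_G(\Co_p(G))\le\Co_p(G)$. Hence $Q=P\cap\Co_p(G)=D\cap\Co_p(G)$ is a nontrivial normal subgroup of $G$, and induction applies to $P/Q$ in $G/Q$.
\end{proof}

We need two consequences of the classification of strongly closed subgroups \cite{Foote,FF}.

\begin{theorem}[Foote; Flores--Foote]\label{thm:FF}
Let $P$ be a strongly closed $p$-subgroup of $G$ which is not a Sylow subgroup of its normal closure.
\begin{enumerate}
\item If $G$ is simple, then $P$ is abelian.
\item If $p=2$, then $G$ has a composition factor $\PSU_3(2^k)$ or ${}^2B_2(2^k)$.
\end{enumerate}
\end{theorem}

For $p=2$ we use the following results. Part (i) is \cite[Theorem~1.1]{LZh}, part (ii) is \cite[Lemma~2]{Yamaki}, part (iii) is the main theorem of \cite{LZe}, and part (iv) combines Lemmas~2.1 and~2.2 and Theorem~3.4 of \cite{LZe}.

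\begin{theorem}\label{thm:two}
\begin{enumerate}
\item A nontrivial $2$-group whose automorphism group is transitive on its involutions is homocyclic, generalized quaternion, or a Suzuki $2$-group.
\item If the involutions of a nonabelian simple group $L$ are conjugate in $\Aut(L)$, then they are conjugate in $L$.
\item Conditions \textup{(a)} and \textup{(d)} of Theorem~\ref{thm:main} are equivalent for $p=2$.
\item If the involutions of $G$ form one class and generate an abelian subgroup, then the Sylow $2$-subgroups of $G$ belong to one of the three families in \textup{(i)}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\caption{Simple groups with one class of involutions, as listed in \cite{LZe}}\label{tab:two}
\begin{tabularx}{\textwidth}{@{}lX@{}}
\toprule
Classical & $\PSL_2(q)$ ($q\ge4$); $\PSL_3(q)$; $\PSU_3(q)$ ($q\ge3$); $\PSL_4^\epsilon(q)$ with $(q-\epsilon)_2=4$\\
Exceptional & ${}^2B_2(2^{2a+1})$, ${}^2G_2(3^{2a+1})$ ($a\ge1$); $G_2(q)$, ${}^3D_4(q)$ ($q$ odd)\\
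Other & $\mathsf A_7$, $M_{11}$, $M_{22}$, $M_{23}$, $J_1$, $J_3$, $McL$, $O'N$, $Ly$, $Th$\\
\bottomrule
\end{tabularx}
\end{table}

\begin{lemma}\label{lem:reduction}
Let $(G,P)\in\OC_p$, with $\Omega_1(P)$ nonabelian. Then there are a nonabelian simple group $L$ and an embedding $P\le\Aut(L)$ such that $\Omega_1(P)\le P\cap L\in\Syl_p(L)$ and $\Aut(L)$ is transitive on the subgroups of order $p$ of $L$.
\end{lemma}
\begin{proof}
Factor out a normal subgroup that is maximal subject to meeting $P$ trivially. By Lemma~\ref{lem:closed}(iii), we may thus assume that every nontrivial normal subgroup meets $P$ nontrivially, and hence contains $\Omega_1(P)$. So $G$ has a unique minimal normal subgroup $L$, and $L=L_1\times\dots\times L_t$ with the $L_i$ nonabelian simple.

Let $P\le S\in\Syl_p(G)$. The group $Q=P\cap L$ is nonabelian and normal in $S\cap L=\prod_i(S\cap L_i)$. Therefore $1\ne[Q,S\cap L_i]\le P\cap L_i$ for some $i$. Choose $a\in P\cap L_i$ of order $p$. If $j\ne i$, then $a$ has a conjugate $b\in S\cap L_j$, and $b\in P$ by strong closure. But $\langle a\rangle$ and $\langle ab\rangle$ are not conjugate, since only the first lies in a simple factor. Hence $t=1$ and $G\le\Aut(L)$. As $Q$ is nonabelian and strongly closed in $L$, Theorem~\ref{thm:FF}(i) gives $Q\in\Syl_p(L)$. Transitivity now follows from Sylow's theorem.
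\end{proof}

The next lemma extends \cite[Lemma~2.4]{LZe}, from which the Frattini argument is taken. The new difficulty is that $G$ may have elements of order $p$ outside $E$.

\begin{lemma}\label{lem:normalizer}
Let $P$ be a strongly closed $p$-subgroup of $G$. Suppose that $E=\Omega_1(P)$ is abelian and normal in $G$, and that $\Ce_G(E)$ has a normal Sylow $p$-subgroup $R$. Let $X$ be a $p'$-subgroup of $\overline G=G/\Ce_G(E)$ with $\Ce_E(X)=1$. Then $\No_{\overline G}(X)$ meets every conjugate of $\overline P$ trivially.
\end{lemma}
\begin{proof}
Let $D=\bigcup_gP^g$, and suppose that $u\in D$ and $\overline u$ normalizes $X$. By the Schur--Zassenhaus theorem, the preimage of $X$ is $M=R\rtimes Y$ for a $p'$-group $Y$ with $\overline Y=X$. The group $K=M\langle u\rangle$ is $p$-solvable. Let $u\in T\in\Syl_p(K)$. By Lemma~\ref{lem:closed}(ii) and (iv), $D\cap T$ is a Sylow $p$-subgroup of some $K_0\unlhd K$, and hence of $K_1=K_0Y$. Thus $u\in K_1$, and every element of order $p$ of $K_1$ lies in $D$, and therefore in $E$.

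Since $K_1\cap M=(K_1\cap R)Y$ is normal in $K_1$, the Frattini argument gives
\[
K_1=(K_1\cap R)\,\No_{K_1}(Y).
\]
As $\No_E(Y)=\Ce_E(Y)=1$, the group $\No_{K_1}(Y)$ has no element of order $p$. So $K_1\cap R$ is a normal Sylow $p$-subgroup of $K_1$. It contains $u$, whence $\overline u=1$.
\end{proof}

\section{The abelian case}

In this section we determine $P$ when $(G,P)\in\OC_p$ and $\Omega_1(P)$ is abelian. We use Hering's theorem in the following form.

\begin{theorem}\label{thm:hering}
Let $H\le\GL_n(p)$ be nonsolvable and transitive on the nonzero vectors.
\begin{enumerate}
\item If $p=2$, then the last term of the derived series of $H$ is transitive, and is one of the quasisimple groups $\SL_m(2^f)$, $\Sp_{2m}(2^f)'$, $G_2(2^f)'$, $\mathsf A_7$.
\item If $p$ is odd, then either $-1\in H'$, or $\SL_m(q)\unlhd H\le\Gamma\mathrm L_m(q)$ with $q^m=p^n$ and $m\ge3$ odd.
\end{enumerate}
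\end{theorem}
\begin{proof}
See \cite{Hering} and \cite[Appendix~1]{Liebeck}. For odd $p$, every other nonsolvable group in the classification has a normal subgroup $\SL_{2m}(q)$, $\Sp_{2m}(q)$, $\SL_2(5)$, $\SL_2(13)$ or $2^{1+4}$, whose derived subgroup contains $-1$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $V=\F_p^n$, let $H\le\GL(V)$ be transitive on the one-dimensional subspaces, and let $Q\ne1$ be a strongly closed $p$-subgroup of $H$. Suppose that
\begin{equation}\label{eq:star}
\No_H(X)\cap Q^h=1\quad\text{for all $h\in H$ and all $p'$-subgroups $X\le H$ with $\Ce_V(X)=0$.}
\end{equation}
Then $p=2$, and $H$ is almost simple, with socle one of the transitive groups in Theorem~\ref{thm:hering}\textup{(i)}.
\end{lemma}
\begin{proof}
Since $H$ is irreducible, $\Co_p(H)=1$, and a nontrivial normal subgroup of $H$ fixes no nonzero vector. So $\Co_{p'}(H)=1$ by \eqref{eq:star}. Thus $H$ has trivial Fitting subgroup and is nonsolvable. If $p=2$, the centralizer in $H$ of the quasisimple group in Theorem~\ref{thm:hering}(i) is cyclic by Schur's lemma. It is therefore trivial, and the conclusion follows.

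Suppose that $p$ is odd. The group $H\F_p^\times$ is transitive on the nonzero vectors, its derived subgroup is $H'$, and $-1\notin H$. By Theorem~\ref{thm:hering}(ii), we have $L=\SL_m(q)\unlhd H\le\Gamma\mathrm L_m(q)$ with $m\ge3$ odd.

Let $Q\le T\in\Syl_p(H)$ and $U=T\cap L$. We claim that $U\le Q$. We have $\Ze(U)=\{1+a\tau:a\in\F_q\}$ for a linear map $\tau$ of rank one. If $Q\cap U=1$, then $Q$ commutes with every $a\tau$, so it is $\F_q$-linear. Being a $p$-group, it then lies in $T\cap L=U$, which is absurd. Hence $1\ne Q\cap U\unlhd U$, and $Q$ contains a transvection from $\Ze(U)$. All transvections are conjugate in $L$, and $U$ is generated by transvections, so the claim follows from strong closure. Consequently every $p$-element of $L$ lies in a conjugate of $Q$.

Write $V=\F_q^3\oplus V_0$, where $V_0$ has even dimension over $\F_q$. If $q>3$, let $X_0=\{\diag(a,a,a^{-2}):a\in\F_q^\times\}$; it is centralized by a transvection in $\SL_3(q)$. If $q=3$, let $X_0$ be the diagonal subgroup of $\SL_3(3)$; it is normalized by a permutation matrix of order $3$. In both cases $X=X_0\times\langle-1_{V_0}\rangle$ is a $p'$-subgroup of $L$ with $\Ce_V(X)=0$, and $p$ divides $|\No_L(X)|$. This contradicts \eqref{eq:star}.
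\end{proof}

Shult \cite{Shult} proved that if $q>2$ and the automorphism group of a finite, not necessarily associative, $\F_q$-algebra is transitive on its one-dimensional subspaces, then the algebra has zero multiplication or has no zero divisors. The following application is also his. We recall the deduction because we need the version for subgroups.

\begin{lemma}[Shult]\label{lem:shult}
Let $p$ be odd, and let $P$ be a nontrivial $p$-group such that $\Aut(P)$ is transitive on the subgroups of order $p$. Then $P$ is homocyclic.
\end{lemma}
\begin{proof}
The subgroup $E=\Omega_1(P)$ is central and is irreducible under $\Aut(P)$. We argue by induction and may assume that $P>E$. Let $B/E=\Omega_1(\Ze(P/E))$. For $x\in P$ and $b\in B$ we have $[x,b]\in E$, so $(xb)^p=x^pb^p$. Hence taking $p$th powers gives an $\Aut(P)$-isomorphism $B/E\to E$. If $x^p\in E$, then $(xb)^p=1$ for some $b\in B$, and so $x\in B$. Thus $\Omega_1(P/E)=B/E$, and $P/E$ is homocyclic by induction.

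The Frattini quotient of $P/E$ is therefore $\Aut(P)$-isomorphic to $E$. Commutation now defines an $\Aut(P)$-invariant bilinear product on $E$ in which every square is zero. By Shult's theorem this product vanishes, so $P$ is abelian. If $P$ has exponent $p^e$, then $P^{p^{e-1}}=E$ by irreducibility, and $P$ is homocyclic.
\end{proof}

\begin{theorem}\label{thm:abelian}
Let $(G,P)\in\OC_p$, with $E=\Omega_1(P)$ abelian. Then $P$ is homocyclic, or $p=2$ and $P$ is generalized quaternion or a Suzuki $2$-group.
\end{theorem}
\begin{proof}
Let $P\le S\in\Syl_p(G)$. The group $E$ consists of the elements of $P$ of order at most $p$, so it is strongly closed. By Lemma~\ref{lem:closed}(i), we may replace $G$ by $\No_G(E)$. Then $R=\Ce_S(E)$ is a Sylow $p$-subgroup of $\Ce_G(E)$, and $G=\Ce_G(E)\No_G(R)$. We may therefore replace $G$ by $\No_G(R)$, which contains $S$.

Put $H=G/\Ce_G(E)$, and let $Q$ be the image of $P$ in $H$. If $Q=1$, then $E\le\Ze(P)$, so $\No_G(P)$ is transitive on the subgroups of order $p$ of $P$ by Lemma~\ref{lem:closed}(i). Lemma~\ref{lem:shult} or Theorem~\ref{thm:two}(i) finishes the proof.

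Suppose that $Q\ne1$. It is strongly closed in $H$, and \eqref{eq:star} holds by Lemma~\ref{lem:normalizer}. So $p=2$ and $H$ is as in Lemma~\ref{lem:linear}. Since $\Ce_G(E)/R$ has odd order, $G$ has no composition factor $\PSU_3(2^k)$ or ${}^2B_2(2^k)$. By Theorem~\ref{thm:FF}(ii), $P$ is a Sylow subgroup of its normal closure $K$. Thus all involutions of $K$ lie in $E$. The image of $K$ in $H$ is a nontrivial normal subgroup, so it contains the socle, which is transitive on these involutions. Theorem~\ref{thm:two}(iv), applied to $K$, gives the conclusion.
\end{proof}

\section{The almost simple case}

Throughout this section $p$ is odd and $L$ is a nonabelian simple group. Call $(L,p)$ \emph{fused} if $L$ has noncyclic Sylow $p$-subgroups and $\Aut(L)$ is transitive on the subgroups of order $p$ of $L$. We show that the fused pairs are those of Table~\ref{tab:odd}, and then consider extensions of $L$.

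\begin{table}[ht]
\caption{The fused pairs $(L,p)$}\label{tab:odd}
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}lXl@{}}
\toprule
$p$ & Abelian Sylow $p$-subgroups & Nonabelian\\
\midrule
any & $\PSL_2(p^f)$, $f\ge2$ & \\
$3$ & $\PSL_3^\epsilon(q)$ with $q>2$, $(q-\epsilon)_3=3$; $\Sp_4(2^f)$, $f\ge2$; $M_{11}$, $M_{22}$, $M_{23}$, $HS$, $O'N$ & ${}^2F_4(q)'$, $Ru$, $J_4$\\
$5$ & $\PO(q)$, $F_4(q)$, $E_6^\epsilon(q)$, $E_7(q)$, each with $q\equiv\pm2\pmod5$; $G_2(9^f)$; ${}^2F_4(q)'$; $He$, $Fi_{22}$, $Fi_{23}$, $Fi_{24}'$ & $Th$\\
$7$ & $F_4(2^f)$ with $3\nmid f$; $Th$, $B$ & \\
$11$ & $E_8(q)$ with $q\not\equiv0,\pm1\pmod{11}$; ${}^2F_4(q)$ with $11\mid q+1$; $M$ & \\
\bottomrule
\end{tabularx}
\end{table}

In ${}^2F_4(q)$, the parameter $q$ is an odd power of $2$. We treat the Tits group ${}^2F_4(2)'$ with the sporadic groups.

In the next four lemmas, $L=\bG^F/\Ze(\bG^F)$, where $\bG$ is a simply connected simple algebraic group in characteristic $r$ and $F$ is a Steinberg endomorphism. For $x\in L$, let $\mathbf C(x)$ be the connected centralizer in $\bG$ of a preimage of $x$. It depends only on $\langle x\rangle$. Every automorphism of $L$ is induced by a bijective endomorphism of $\bG$; see \cite[\S2.5]{GLS}. Hence
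\begin{equation}\label{eq:inv}
\operatorname{rank}\mathbf C(x)\ \text{ and }\ \dim\mathbf C(x)'\ \text{ depend only on the $\Aut(L)$-orbit of $\langle x\rangle$.}
\end{equation}
These endomorphisms preserve root lengths, except that $\Sp_4(2^f)$, $G_2(3^f)$ and $F_4(2^f)$ have graph automorphisms interchanging long and short roots.

We call a classical group \emph{ordinary} if it is neither $\Sp_4(2^f)$ nor $\PO(q)$. Orthogonal groups are taken in dimension at least $7$, with $q$ odd in odd dimension. The automorphisms of an ordinary classical group come from semilinear maps of the natural module and, in the linear case, the inverse-transpose map \cite[Chapter~2]{KL}.

\begin{lemma}\label{lem:defining}
If $p=r$, then $(L,p)$ is fused if and only if $L\cong\PSL_2(p^f)$ with $f\ge2$.
\end{lemma}
\begin{proof}
The nontrivial unipotent elements of $\PSL_2(p^f)$ are conjugate in $\mathrm{PGL}_2(p^f)$. Every other ordinary classical group contains elements of order $p$ of two Jordan types, which cannot be fused. These are $(2,1^{n-2})$ and $(3,1^{n-3})$ in the linear and unitary cases, $(2,1^{n-2})$ and $(2^2,1^{n-4})$ in the symplectic case, and $(2^2,1^{n-4})$ and $(3,1^{n-3})$ in the orthogonal case.

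Let $\bG$ have type $D_4$, $F_4$ or $E_n$. Let $J$ be a nonempty $F$-stable set of pairwise orthogonal simple roots, and $\mathbf M$ the corresponding Levi subgroup. Then $\mathbf M^F$ contains a regular unipotent element $u$ of $\mathbf M$, and the semisimple elements of $\Ce_{\mathbf M}(u)$ are central in $\mathbf M$ \cite[\S5.1]{Carter}. Since $\mathbf M=\Ce_{\bG}(\Ze(\mathbf M)^\circ)$, the torus $\Ze(\mathbf M)^\circ$ is maximal in $\mathbf C(u)$. So $\mathbf C(u)$ has rank $\operatorname{rank}\bG-|J|$. Moreover $u$ has order $p$, because all factors of $\mathbf M'$ have type $A_1$. In Bourbaki's numbering, take $J=\{2\}$ and $\{1,3,4\}$ for $D_4$, $J=\{1\}$ and $\{1,3\}$ for $F_4$, and $J=\{4\}$ and $\{3,5\}$ for $E_n$. By \eqref{eq:inv}, $(L,p)$ is not fused.

The remaining groups have elements of order $p$ with different centralizer orders. These orders are $q^6(q^2-1)$ and $q^4(q^2-1)$ in $G_2(q)$ for $p\ge5$ \cite{Chang}, $q^6(q^2-1)$ and $q^6$ in $G_2(q)$ for $p=3$ \cite{Enomoto}, and $q^3$ and $2q^2$ in ${}^2G_2(q)$ \cite{Ward}.
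\end{proof}

When $p\ne r$, we fix $\omega\in\overline\F_r^{\times}$ of order $p$.

\begin{lemma}\label{lem:classical}
If $p\ne r$ and $L$ is an ordinary classical group, then $(L,p)$ is fused if and only if $p=3$ and $L=\PSL_3^\epsilon(q)$ with $(q-\epsilon)_3=3$.
\end{lemma}
\begin{proof}
We may assume that the Sylow $p$-subgroups are noncyclic. Write $L=\Omega/\Ze(\Omega)$, where $\Omega$ is the quasisimple classical group on the natural module $V$ of dimension $n$.

Suppose first that $\Omega=\SL_n^\epsilon(q)$ with $p\mid q-\epsilon$, so that $n\ge3$. For $x\in L$ of order $p$, the multiset of eigenvalue multiplicities of a preimage depends only on the $\Aut(L)$-orbit of $\langle x\rangle$. For $n\ge4$, it distinguishes
\[
\diag(\omega,\omega^{-1},1,\dots,1)\quad\text{from}\quad\diag(\omega,\omega,\omega^{-1},\omega^{-1},1,\dots,1).
\]
For $n=3$, it distinguishes $\diag(\omega,\omega^{-1},1)$ from $\diag(\zeta,\zeta,\zeta^{-2})$, where $\zeta=\omega$ if $p\ge5$, and $\zeta$ has order $9$ if $p=3$ and $9\mid q-\epsilon$. There remains the case $n=p=(q-\epsilon)_3=3$. Here the Sylow $3$-subgroups of $\Omega$ are isomorphic to $\mathsf T_1$. Each element of order $3$ in $L$ thus lifts to a noncentral element of order $3$, with eigenvalues $1,\omega,\omega^2$. These lifts are conjugate in $\GL_3^\epsilon(q)$, so $(L,3)$ is fused.

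In all other cases, $p$ divides neither $|\Ze(\Omega)|$ nor the index of $\Omega$ in the isometry group. An element $x\in L$ of order $p$ then has a unique preimage of order $p$, and the dimension of its fixed space depends only on the $\Aut(L)$-orbit of $\langle x\rangle$. As $p$ is odd, $\Omega$ has an elementary abelian subgroup $A$ of order $p^2$. Coprime action gives an orthogonal decomposition
\[
V=\Ce_V(A)\oplus\bigoplus_{B\le A,\ |B|=p}V_B,\qquad V_B=[\Ce_V(B),A].
\]
Since $A$ is faithful, there are $B_1\ne B_2$ with $V_{B_1},V_{B_2}\ne0$. Choose $a\in A\setminus(B_1\cup B_2)$. Let $x$ act as $a$ on $V_{B_1}$ and $y$ as $a$ on $V_{B_1}\oplus V_{B_2}$, each acting trivially on the other summands. These are isometries of order $p$, so they lie in $\Omega$. Their fixed spaces have different dimensions, so $(L,p)$ is not fused.
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $p\ne r$, and suppose that one of the following holds:
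\begin{enumerate}
\item $p=3$ and $\bG$ has type $G_2$, $D_4$ or $F_4$;
\item $\bG$ has type $E_n$ and $q\equiv\pm1\pmod p$;
\item $p=5$, $\bG$ has type $E_8$ and $q\equiv\pm2\pmod5$.
\end{enumerate}
Then $(L,p)$ is fused if and only if $L={}^2F_4(q)$. That group has one class of elements of order $3$, and its Sylow $3$-subgroups are isomorphic to $\mathsf T_a$, where $3^a=(q+1)_3$.
\end{lemma}
\begin{proof}
The group ${}^2F_4(q)$ has one class of elements of order $3$, with centralizer $\mathrm{SU}_3(q)$ \cite{Shinoda,Malle}. Both group orders have $3$-part $3^{2a+1}$. The diagonal $3$-elements of $\mathrm{SU}_3(q)$ and a permutation matrix of order $3$ generate a copy of $\mathsf T_a$, which is therefore a Sylow subgroup.

Now let $L\ne{}^2F_4(q)$. Let $\lambda$ be a cocharacter of a maximally split torus that is fixed by the diagram symmetry attached to $F$, and put $t=\lambda(\omega)$. Then $F(t)=t^q$, and the roots of $\Ce_{\bG}(t)$ are the roots $\alpha$ with $\langle\alpha,\lambda\rangle\equiv0\pmod p$. If $q\lambda$ is conjugate to $\lambda$ modulo $p$ under the Weyl group, then the class of $t$ is $F$-stable, so it meets $\bG^F$ by the Lang--Steinberg theorem. We use the following pairs of cocharacters, in Bourbaki's numbering and coordinates.
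\[
\begin{array}{lllll}
\toprule
\bG&\lambda&\text{type of centralizer}&\mu&\text{type of centralizer}\\
\midrule
G_2&\alpha_2^\vee&A_1&\alpha_1^\vee&A_2\\
D_4&\alpha_2^\vee&3A_1&\alpha_1^\vee+\alpha_3^\vee+\alpha_4^\vee&A_2\\
F_4&(2,0,0,0)&B_3&(2,2,2,0)&2A_2\\
E_6&\alpha_4^\vee&A_5&\alpha_3^\vee+\alpha_5^\vee&D_4\\
E_7&\alpha_4^\vee&D_6&\alpha_3^\vee+\alpha_5^\vee&D_5+A_1\\
E_8\text{ in (ii)}&\alpha_4^\vee&E_7&\alpha_3^\vee+\alpha_5^\vee&D_7\\
E_8\text{ in (iii)}&(1,3,0,0,0,0,0,0)&D_6&(1,3,1,3,1,3,0,0)&2A_4\\
\bottomrule
\end{array}
\]
In case (ii) all pairings with roots have absolute value at most $2$, so the types do not depend on $p$. In the last row, $\lambda$ annihilates the $60$ roots $\pm e_i\pm e_j$ with $i,j\ge3$, while $\mu$ annihilates $16$ integral and $24$ half-integral roots modulo $5$.

In the first six rows $q\equiv\pm1\pmod p$, and each cocharacter is conjugate to its negative: either it is a sum of orthogonal coroots, or $-1$ lies in the Weyl group. In the last row $2(1,3)\equiv(-3,1)\pmod5$, so multiplication by $\pm2$ is effected by a signed permutation. Using a zero coordinate, we can make the number of sign changes even. Thus each row gives two elements of order $p$ in $L$ with different values of $\dim\mathbf C(x)'$, and \eqref{eq:inv} applies.
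\end{proof}

\begin{lemma}\label{lem:reflection}
Let $p\ne r$, and let $L$ be $\Sp_4(2^f)$, $\PO(q)$ or of exceptional type. If Lemma~\ref{lem:torsion} does not apply, then $(L,p)$ is fused if and only if it appears in Table~\ref{tab:odd}.
\end{lemma}
\begin{proof}
We may assume that $P\in\Syl_p(L)$ is noncyclic, which excludes ${}^2B_2(q)$ and ${}^2G_2(q)$. Then $p\ge5$ unless $L=\Sp_4(2^f)$. The order formulae show that $p\nmid|\Ze(\bG^F)|$ and that $p$ divides the value of exactly one cyclotomic factor $\Phi$ of the order polynomial. Let $k$ be the multiplicity of $\Phi$.

We quote the following from generic Sylow theory; see \cite{BM}, \cite[\S25]{MT}, the tables of \cite{BMM}, and \cite{Malle} for ${}^2F_4(q)$. The group $P$ is homocyclic of rank $k$, and $W=\No_L(P)/\Ce_L(P)$ is the relative Weyl group of a Sylow $\Phi$-torus. It is a complex reflection group of rank $k$ and of order prime to $p$, and $E=\Omega_1(P)$ is a reduction of its reflection module. Since $p\nmid|W|$, reduction preserves the dimension of the fixed space of each subgroup of $W$. So the reflecting hyperplanes in $E$ correspond bijectively to those in characteristic zero. Let $h$ be their number.

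By Lemma~\ref{lem:closed}(i), the $L$-classes of subgroups of order $p$ correspond to the $W$-orbits on the lines of $E$, and $(L,p)$ is fused exactly when $N=\No_{\Aut(L)}(P)$ is transitive on these lines. The image of $N$ in $\GL(E)$ normalizes $W$. Hence, if $N$ is transitive, every line has the form $[E,s]$ for a reflection $s\in W$, and so
\begin{equation}\label{eq:count}
h=\frac{p^k-1}{p-1},\quad\text{and all $W$-orbits on lines have the same length.}
\end{equation}

Write $\ST_n$ for the $n$th Shephard--Todd group. If $k=3$, then $W$ is $\ST_{25}$ or $\ST_{26}$, and $h\le21<31$. If $k\ge4$, then $W$ is $W(D_4)$, $W(F_4)$, $\ST_{31}$ or $\ST_{32}$, and $h\le60<156$. As $p\ge5$ in these cases, both contradict \eqref{eq:count}.

The cases with $k=2$ are listed below. The fourth column gives the orbit lengths on reflecting lines, and the fifth the only prime allowed by \eqref{eq:count}. When there are two orbits of equal length, the last column gives the types of $\mathbf C(x)$ for $x$ on a reflecting line. These are the types of the corresponding $\Phi$-split Levi subgroups, and a tilde marks short roots.
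\[
\begin{array}{llllll}
\toprule
L&\Phi&W&\text{orbits}&p&\mathbf C(x)\\
\midrule
\Sp_4(2^f)&\Phi_1,\Phi_2&W(B_2)&2+2&3&A_1,\ \tilde A_1\\
\PO&\Phi_4&G(4,2,2)&2+2+2&5&\\
G_2&\Phi_1,\Phi_2&W(G_2)&3+3&5&A_1,\ \tilde A_1\\
{}^3D_4&\Phi_1,\Phi_2&W(G_2)&3+3&5&A_1,\ 3A_1\\
{}^3D_4&\Phi_3,\Phi_6&\ST_4&4&\text{none}&\\
F_4&\Phi_3,\Phi_6&\ST_5&4+4&7&A_2,\ \tilde A_2\\
E_6;\ {}^2E_6&\Phi_6;\ \Phi_3&\ST_5&4+4&7&A_2,\ 2A_2\\
F_4,E_6^\epsilon,E_7&\Phi_4&\ST_8&6&5&\\
E_8&\Phi_5,\Phi_{10}&\ST_{16}&12&11&\\
E_8&\Phi_8&\ST_9&6+12&\text{none}&\\
E_8&\Phi_{12}&\ST_{10}&6+8&\text{none}&\\
{}^2F_4&q-1&W(I_2(8))&4+4&7&A_1+\tilde A_1,\ B_2\\
{}^2F_4&q+1&\ST_{12}&12&11&\\
{}^2F_4&q\pm\sqrt{2q}+1&\ST_8&6&5&\\
\bottomrule
\end{array}
\]
For the indicated prime $h=p+1$, so every line of $E$ is a reflecting line. The rows with one orbit therefore give fused pairs. The two classes in ${}^3D_4(q)$, $E_6^\epsilon(q)$ and ${}^2F_4(q)$ are separated by \eqref{eq:inv}. The two classes in $\Sp_4(2^f)$, $G_2(q)$ and $F_4(q)$ are fused exactly when some automorphism interchanges root lengths, that is, when $r=2$, $3$ and $2$ respectively.

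Finally, for $q\equiv\pm2\pmod5$ the group $\Omega_8^+(q)$ has an element with eigenvalues $\omega,\omega^2,\omega^3,\omega^4,1,1,1,1$. Its lift of order $5$ in $\bG^F$ fixes no nonzero vector in either half-spin module. Its images under triality therefore represent all three classes of subgroups, and $(\PO(q),5)$ is fused. Expressing the divisibility of $\Phi$ by $p$ as a condition on $q$ gives the entries of Table~\ref{tab:odd}.
\end{proof}

\begin{theorem}\label{thm:simple}
The fused pairs are exactly those in Table~\ref{tab:odd}. Each group in its last column has one class of elements of order $p$, and its Sylow $p$-subgroups are as in Theorem~\ref{thm:main}\textup{(d)(iii)} or \textup{(iv)}.
\end{theorem}
\begin{proof}
Groups of Lie type are covered by Lemmas~\ref{lem:defining}--\ref{lem:reflection}. If $\mathsf A_n$ has noncyclic Sylow $p$-subgroups, then $n\ge2p$, so it contains elements of order $p$ of two cycle types. This leaves only $\mathsf A_6\cong\PSL_2(9)$.

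Let $L$ be sporadic or the Tits group, with noncyclic Sylow $p$-subgroups. By \cite{Atlas}, $L$ has one class of elements of order $p$ if $(L,p)$ is in the table. In every other case it has two elements of order $p$ with different centralizer orders. Among the listed pairs, the Sylow subgroups are nonabelian precisely for $({}^2F_4(2)',3)$, $(Ru,3)$, $(J_4,3)$ and $(Th,5)$, where they have order $p^3$ and exponent $p$.
\end{proof}

For $p=2$, Li and Zeng found almost simple examples whose socle has even index. The next lemma shows that these have no counterpart for odd $p$.

\begin{lemma}\label{lem:index}
Suppose that $L$ has cyclic Sylow $p$-subgroups or that $(L,p)$ is fused. If $L\le A\le\Aut(L)$ and every element of order $p$ of $A$ lies in $L$, then $p\nmid|A:L|$.
\end{lemma}
\begin{proof}
It suffices to lift a Sylow $p$-subgroup of $\Out(L)$ isomorphically to $\Aut(L)$, since every element of order $p$ of $\Out(L)$ then has a preimage of order $p$. We may assume that $L$ is of Lie type, as otherwise $\Out(L)$ is a $2$-group. By \cite[Theorem~2.5.12]{GLS}, $\Aut(L)$ splits over the group $\operatorname{Inndiag}(L)$ of inner and diagonal automorphisms. So we are done unless $p$ divides $|\operatorname{Inndiag}(L):L|$.

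In that case $L=\PSL_n^\epsilon(q)$ with $p\mid\gcd(n,q-\epsilon)$, or $L=E_6^\epsilon(q)$ with $p=3$. These groups have noncyclic Sylow $p$-subgroups, so Theorem~\ref{thm:simple} gives $p=3$ and $L=\PSL_3^\epsilon(q)$ with $(q-\epsilon)_3=3$. Then $q$ is not a cube, so $|\Out(L)|_3=3$, and $\diag(\omega,1,1)$ provides the lift.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). If (b) holds, then $P$ is a Sylow subgroup of a normal subgroup of $G\rtimes\Aut(G)$, so (c) holds in that group.

Assume (c). If $\Omega_1(P)$ is abelian, then Theorem~\ref{thm:abelian} gives (d). Otherwise let $L$ be as in Lemma~\ref{lem:reduction}, and put $A=PL$. Then $P\in\Syl_p(A)$, and all elements of order $p$ of $A$ lie in $L$. If $p=2$, then $A$ has one class of involutions by Theorem~\ref{thm:two}(ii), and Theorem~\ref{thm:two}(iii) gives (d). If $p$ is odd, then $(L,p)$ is fused, so $P\in\Syl_p(L)$ by Lemma~\ref{lem:index}. As $P$ is nonabelian, Theorem~\ref{thm:simple} gives (d).

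Assume (d). For $p=2$, condition (a) holds by Theorem~\ref{thm:two}(iii). If $P$ is homocyclic of rank $n$, then $\Aut(P)$ maps onto $\Aut(\Omega_1(P))\cong\GL_n(p)$ with a $p$-group as kernel. A Singer cycle therefore lifts to an automorphism $\sigma$ of order $p^n-1$, and $P\rtimes\langle\sigma\rangle$ satisfies (a). By Lemma~\ref{lem:torsion}, the group $\mathsf T_a$ is realized in ${}^2F_4(q)$ with $q=32^{3^{a-1}}$, since then $(q+1)_3=3^a$. The group in (d)(iv) is realized in $Th$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Every subgroup of order $p$ of $G/\Co_{p'}(G)$ is the image of a subgroup of order $p$ of $G$, so we may assume that $\Co_{p'}(G)=1$. Let $P\in\Syl_p(G)$, and let $L$ be a minimal nontrivial characteristic subgroup of $G$. Then $p$ divides $|L|$, so $L$ contains all elements of order $p$ of $G$.

Suppose that $L$ is abelian. Then $L=\Omega_1(P)$, and $P$ is homocyclic by Theorem~\ref{thm:abelian}, applied in $G\rtimes\Aut(G)$. So $P\le C=\Ce_G(L)$. A $p'$-element of $\No_C(P)$ centralizes $\Omega_1(P)$, and hence $P$. By Burnside's transfer theorem, $C$ has a normal $p$-complement, which is trivial because $C\unlhd G$. Thus $P=C\unlhd G$, and (i) holds.

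Otherwise $L$ is a direct product of isomorphic nonabelian simple groups. If $a$ and $b$ were elements of order $p$ in different factors, no automorphism could map $\langle a\rangle$ to $\langle ab\rangle$. So $L$ is simple. The normal subgroup $\Ce_G(L)$ has no element of order $p$ and is therefore trivial. Theorem~\ref{thm:simple} and Lemma~\ref{lem:index} now give (ii).

For the last assertion, take $G$ to be the homocyclic group or the simple group itself, and use Sylow's theorem or Theorem~\ref{thm:simple} in the second case.
\end{proof}

\begin{remark}
Strong closure cannot be dropped from (c). In the regular representation of any $p$-group, all elements of order $p$ have the same cycle type, and so are conjugate in the symmetric group. Nor can the ambient group be replaced by an arbitrary saturated fusion system. The exotic systems of Ruiz and Viruel \cite{RV} on the extraspecial group of order $7^3$ and exponent $7$ have a single class of elements of order $7$, whereas for $p\ge7$ Theorem~\ref{thm:main} allows only homocyclic groups.
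\end{remark}

\end{document}
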